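\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\xb}{\overline{x}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\rt}{\widetilde{\rho}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{On the global dynamics of the Fisher infinitesimal model without variability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
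\maketitle

\begin{abstract}
We consider a sexual population in which each newborn receives exactly the mean of the traits of its parents, and in which mortality depends on the trait. We prove that, in any dimension and for any continuous confining selection rate with a single global minimum, every solution converges to a Dirac mass, whatever the number and the depth of the other wells. With several global minima, the same is true if the barrier between them is lower than the birth rate, while a higher barrier produces infinitely many stationary states that are not Dirac masses. The method extends to a small segregational variance of order~$\eps^2$ and to selection that depends on time or on the population. In that setting we show that a persistent population cannot undergo evolutionary branching: after a transient, its variance is of order~$\eps^2$. This gives the small variance limit, with nonlocal competition, for initial data that need not be concentrated.
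\end{abstract}

\section{Introduction}

\subsection{The population model}

This work concerns the long-time behaviour of a sexual population structured by a trait~$x\in\R^d$. The population at time~$t$ is a finite nonnegative measure~$f(t)$, of mass~$\rho(t)$, which solves
\begin{equation}\label{model}
\partial_t f=B_\eps[f]-mf,\qquad f(0)=\fin .
\end{equation}
The function~$m$ is the selection rate. The reproduction term is defined by its action on test functions,
\begin{equation*}
\int\varphi\,B_\eps[f]=\frac1\rho\iiint\varphi\Big(\frac{x+y}2+z\Big)\,\Gamma_\eps(\d z)\,f(\d x)\,f(\d y),
\end{equation*}
where~$\Gamma_\eps$ is the centered Gaussian law of covariance~$\frac{\eps^2}2\Id$, and~$\Gamma_0=\delta_0$. The birth rate is thus equal to~$1$. We write~$g=f/\rho$ for the normalized distribution.

For~$\eps>0$, this is the Fisher infinitesimal model~\cite{Fisher,BEV}. Our main subject is the case~$\eps=0$, the model without variability of Frouvelle and Taing~\cite{FT}. It describes blending inheritance, which Jenkin~\cite{Jenkin} expected to swamp any variation. Reproduction does halve the variance. But if~$m$ has several deep wells, most intermediate offspring die before they reproduce, and selection can increase the variance as fast as one likes. We want to know whether this can maintain several subpopulations forever.

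\bigskip

When~$\eps=0$ and~$m$ is constant, the equation is a dissipative kinetic model. Its moments are explicit, and solutions of finite variance concentrate; see Pareschi and Toscani~\cite{PT}. With selection the moment equations are no longer closed, and the available results are local. In dimension one, Frouvelle and Taing~\cite{FT} proved the stability of the Dirac masses located where~$m<\inf m+\frac12$, and identified the self-similar profile of suitably concentrated solutions. A local stability result for a related alignment model is due to Degond, Frouvelle and Raoul~\cite{DFR}.

For small~$\eps>0$, Calvez, Garnier and Patout~\cite{CGP} built concentrated stationary states near the local minima where~$m<\inf m+1$. Patout~\cite{Patout}, and then Guerand, Hillairet and Mirrahimi~\cite{GHM}, described the solutions that are initially concentrated at scale~$\eps$, under a similar admissibility condition. Raoul~\cite{Raoul} treated a regime of weak selection. Hillairet and Mirrahimi~\cite{HM} recently proved local stability of the stationary states near admissible minima, and obtained the concentration of stationary states when the global minimum is the only admissible extremum. They expect non-concentrated stationary states in a symmetric double well with a barrier higher than~$1$, and they list time-dependent environments among the open problems. Long-time convergence without a small parameter is known in discrete time, for quadratic or strongly convex selection~\cite{CLP,CPS}.

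In asexual models, competition can split a population into several concentration points. This is evolutionary branching~\cite{DJMP,CM}. The simulations of Dieckmann and Doebeli~\cite{DD} suggest that random mating prevents it.

\bigskip

In the present work we obtain global results, with no smallness or convexity assumption on~$m$ and no concentration assumption on~$\fin$. Far from a Dirac mass the moments give little information. We look instead at an exposed point~$b$ of the region that the population keeps visiting, and we make three observations.

First, unless the whole population sits at~$b$, an atom at~$b$ cannot sustain itself, because it produces hybrids near~$b$ twice as fast as it reproduces. Second, once a half-space has been almost emptied, it is never recolonized as long as the population does not decline. Together, these facts force the population to be close to~$\delta_b$ at the times when its suitably discounted mass is minimal over the future. Third, this mass is increasing near~$\delta_b$, so that all large times are of this kind.

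The second step uses a moving truncation level, in the spirit of De Giorgi's method. The choice of times in the third step is that of Riesz's rising sun lemma. The convergence to a Dirac mass is obtained without any local stability result. To get rates we use high-order moments, an idea taken from~\cite{FT,GHM}.

\bigskip

Section~\ref{sec-general} contains general properties of the solutions and the moment estimates. Section~\ref{sec-long} is devoted to the global dynamics and the stationary states for~$\eps=0$. Variable selection and the regime of small variance are studied in Section~\ref{sec-small}.

\subsection{Assumptions and main results}

The initial datum~$\fin$ is any nonzero finite nonnegative measure; no moment is required. Solutions are understood in the sense of Duhamel's formula,
\begin{equation}\label{duhamel}
f(t)=e^{-\int_0^tm}\fin+\int_0^te^{-\int_s^tm}B_\eps[f(s)]\,\d s .
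\end{equation}
The symbol~$\rightharpoonup$ denotes convergence against bounded continuous functions.

We start with~$\eps=0$ and~$m=m(x)$. The population then stays in the closed convex hull~$K$ of the support of~$\fin$, so only the values of~$m$ on~$K$ matter.

\begin{assumption}\label{as-static}
The function~$m$ is continuous and bounded below. With~$m_*=\inf_Km$, the set~$\{x\in K:\ m(x)\leqslant m_*+3\}$ is bounded.
\end{assumption}

The last condition holds if~$m$ tends to infinity at infinity, or if~$\fin$ has compact support. We introduce the compact set of optimal traits and the height of the barrier between them:
\begin{equation*}
Z=\{x\in K:\ m(x)=m_*\},\qquad H=\max_{\conv Z}m-m_* .
\end{equation*}
Our main result is the following.

\begin{theorem}\label{thm-global}
Let~$\eps=0$. Under Assumption~\ref{as-static}, the family~$(g(t))_{t\geqslant0}$ is tight and at least one of the following statements holds.
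\begin{itemize}
\item[(i)] There exists~$x_\infty\in K$, with~$m(x_\infty)\leqslant m_*+1$, such that
\[g(t)\rightharpoonup\delta_{x_\infty}\quad\text{and}\quad\tfrac1t\log\rho(t)\to1-m(x_\infty)\quad\text{as }t\to\infty.\]
If~$m(x_\infty)<m_*+1$, then~$\int\min(1,|x-x_\infty|^2)\,g(t,\d x)$ decays exponentially.
\item[(ii)] We have~$H\geqslant1$ and~$\liminf_{t\to\infty}\frac1t\log\rho(t)=-m_*$, and every limit point of~$g(t)$ is supported in~$\conv Z$.
\end{itemize}
In particular, if~$m$ has a single minimizer in~$K$, or more generally if~$H<1$, then~$g(t)$ converges to a Dirac mass.
\end{theorem}

Local minima that are not global play no role in this criterion, however deep they are. Convergence to a Dirac mass is therefore generic. For instance, if~$K$ is compact or~$m$ is superlinear, then~$m(x)+p\cdot x$ has a single minimizer in~$K$ for almost every~$p\in\R^d$, since its minimum is a concave, hence almost everywhere differentiable, function of~$p$. The constraint on~$x_\infty$ involves the same constant~$1$ as the admissibility condition of~\cite{CGP,Patout,GHM}, and the theorem covers the case of equality.

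\bigskip

The next result shows that the threshold~$1$ on~$H$ is sharp. We say that a probability measure~$g$ is a stationary state with growth rate~$\lambda$ if~$B_0[g]=(\lambda+m)g$, so that~$e^{\lambda t}g$ solves~\eqref{model}.

\begin{theorem}\label{thm-stationary}
Let~$K$ be a nonempty closed convex set on which Assumption~\ref{as-static} holds.
\begin{itemize}
\item[(i)] Each~$y\in\conv Z$ such that~$m(y)>m_*+1$ is the mean of a stationary state which is supported in~$\conv Z$, has growth rate~$-m_*$, and is not a Dirac mass. If~$H>1$, there are thus infinitely many such states.
\item[(ii)] Conversely, if~$K$ is the closed convex hull of the support of a stationary state which is not a Dirac mass, then~$K=\conv Z$, the growth rate is~$-m_*$, and~$H>1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rk-example}
The uniform law on~$[-1,1]$ is stationary for~$m(x)=2\big||x|-1\big|$, since its image by~$B_0$ has density~$(1-|x|)_+$. If we replace~$m$ by~$m(x)+px$ with any small~$p\neq0$, the solution with the same initial datum converges to a Dirac mass. We do not describe the dynamics further in case~(ii) of Theorem~\ref{thm-global}, and we do not know whether that case can prevent convergence when~$H=1$.
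\end{remark}

\bigskip

We now allow~$\eps\geqslant0$ and~$m=m(t,x)$. No regularity in time is needed, so that~$m$ may itself depend on the solution in an arbitrary way.

\begin{assumption}\label{as-variable}
The function~$m$ is measurable and locally bounded. There are constants~$\mu,R,M>0$ and a modulus of continuity~$\omega$ such that, for all~$t\geqslant0$:
\begin{itemize}
\item $m(t,x)\geqslant\mu$ for all~$x$, and~$m(t,x)\geqslant3$ for~$|x|\geqslant R$;
\item $m(t,x)\leqslant M$ and~$|m(t,x)-m(t,y)|\leqslant\omega(|x-y|)$ for~$|x|,|y|\leqslant R+1$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm-nobranching}
Let~$0<\rho_-\leqslant\rho_+$. There exist~$\eps_0,\nu,C>0$, depending only on~$d,\mu,R,M,\omega,\rho_\pm$, with the following property. Let~$0\leqslant\eps\leqslant\eps_0$, let~$m$ satisfy Assumption~\ref{as-variable}, and let~$f$ be a solution of~\eqref{model} such that~$\rho_-\leqslant\rho\leqslant\rho_+$ on~$[0,T)$, where~$T\leqslant\infty$. Then
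\begin{equation*}
\inf_{y\in\R^d}\int\min(1,|x-y|^2)\,g(t,\d x)\leqslant C\big(e^{-\nu t}+\eps^2\big)\qquad\text{for all }t\in[0,T).
\end{equation*}
If~$\eps=0$ and~$T=\infty$, the same bound holds with a fixed point~$y=x_\infty$.
\end{theorem}

In other words, under random mating and with a small segregational variance, no ecological interaction of this class can keep a population both alive and polymorphic. The example of Remark~\ref{rk-example} shows that~$\mu>0$ is needed. Adding a positive constant to that selection rate shows that~$\rho_->0$ is needed as well.

\bigskip

Finally, we apply this result to the nonlocal competition model
\begin{equation}\label{competition}
m(t,x)=m_0(x)+\int I(x,y)\,f(t,\d y).
\end{equation}

\begin{assumption}\label{as-competition}
The function~$m_0$ is~$C^2$, with~$\inf m_0>0$ and~$m_0\geqslant3$ outside a ball. The kernel~$I$ is~$C^2$, it is bounded together with its first two derivatives, and~$\inf I>0$.
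\end{assumption}

We set~$\rb(x)=(1-m_0(x))/I(x,x)$. When it is positive, this is the equilibrium size of a population of trait~$x$.

\begin{theorem}\label{thm-canonical}
Under Assumption~\ref{as-competition}, let~$f_\eps$ solve~\eqref{model} and~\eqref{competition}, with~$\fin$ independent of~$\eps$. Suppose that the mass of~$f_0$ stays bounded away from zero. Then there exists~$x_\infty$ such that~$\rb(x_\infty)>0$ and~$f_0(t)\rightharpoonup\rb(x_\infty)\delta_{x_\infty}$ as~$t\to\infty$. Let~$X$ solve
\begin{equation}\label{canonical}
X'=-\nabla m_0(X)-\rb(X)\,\nabla_xI(X,X),\qquad X(0)=x_\infty,
\end{equation}
up to the first time~$\tau_*\leqslant\infty$ at which~$\rb(X)$ vanishes. Then, as~$\eps\to0$,
\[f_\eps(\tau/\eps^2)\rightharpoonup\rb(X(\tau))\,\delta_{X(\tau)},\qquad\text{locally uniformly for }\tau\in(0,\tau_*).\]
\end{theorem}

The assumption on~$f_0$ holds, for example, if~$\sup_Km_0<1$. Equation~\eqref{canonical} is Lande's equation for the mean trait~\cite{Lande}. For concentrated initial data and constant~$I$, it was justified in~\cite{GHM}; see also~\cite{Patout}. Theorem~\ref{thm-canonical} identifies the model without variability as the initial layer of the small variance limit: it selects the point from which the slow evolution starts.

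\section{General results}\label{sec-general}

\subsection{Measure solutions, supports and compactness}

We write~$\|\cdot\|$ for the total variation norm. The operator~$B_\eps$ is homogeneous of degree one, preserves mass, and satisfies
\begin{equation}\label{lip}
\|B_\eps[f_1]-B_\eps[f_2]\|\leqslant3\|f_1-f_2\|.
\end{equation}
Picard iteration therefore gives a unique global solution of~\eqref{duhamel}, continuous in total variation, when~$m$ is bounded below. These facts are proved in~\cite[Section~2.1]{FT} for~$d=1$ and~$\eps=0$, and the argument carries over to our setting. It also covers~\eqref{competition}, because the competition term is locally Lipschitz in total variation and~$\rho\leqslant\max(\rho(0),1/\inf I)$.

\begin{lemma}\label{lem-support}
If~$\eps=0$ and~$m$ is locally bounded and bounded below, then~$\supp f(t)=K$ for all~$t>0$.
\end{lemma}
\begin{proof}
The Picard iterates are supported in~$K$. By Duhamel's formula, $\supp f(t)$ is nondecreasing in~$t$, and it contains the midpoint of any two points of~$\supp f(s)$ when~$s<t$. Hence it contains all the averages of~$2^n$ points of~$\supp\fin$, for every~$n$. These averages are dense in~$K$.
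\end{proof}

Most of the analysis takes place in a compact convex set~$D$. Given~$M>0$ and a nondecreasing function~$\omega$ with~$\omega(0^+)=0$, we denote by~$\mathcal C$ the class of Borel functions on~$\R_+\times D$ such that
\[|m(t,x)|\leqslant M,\qquad|m(t,x)-m(t,y)|\leqslant\omega(|x-y|).\]
We consider the perturbed equation
\begin{equation}\label{P}
\partial_tf=B_\eps[f]-mf+E,\qquad m\in\mathcal C.
\end{equation}
Here~$f(t)$ is a nonzero nonnegative measure supported in~$D$. The source~$E(t)$ is a signed measure, with norm locally bounded in time, which will account for the individuals outside~$D$. Since~$m$ is bounded, the time-integrated form of~\eqref{P} is equivalent to its Duhamel form, and~$f$ is locally Lipschitz in total variation. We may thus test~\eqref{P} against bounded Borel functions. The resulting identities hold for almost every~$t$.

\begin{lemma}\label{lem-compact}
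Let~$f_n$ solve~\eqref{P} on~$[0,T_n]$ with data~$\eps_n,m_n,E_n$, where~$T_n\to\infty$, $\eps_n\to0$, $m_n\in\mathcal C$ and~$\sup_t\|E_n(t)\|\to0$. Suppose that the initial masses are bounded and that all masses are bounded below by a positive constant. Then, along a subsequence, $f_n(t)\rightharpoonup h(t)$ for every~$t\geqslant0$, where~$h$ solves~\eqref{P} with~$\eps=0$, $E=0$ and some~$m\in\mathcal C$. If~$m_n(\cdot,x)\geqslant\mu$ for all~$n$, then~$m(\cdot,x)\geqslant\mu$.
\end{lemma}
\begin{proof}
On bounded time intervals, the~$f_n$ are uniformly bounded and uniformly Lipschitz, and the functions~$\Lambda_n(t,x)=\int_0^tm_n(s,x)\,\d s$ are equicontinuous. By the Arzel\`a--Ascoli theorem, along a subsequence, $f_n(t)\rightharpoonup h(t)$ for all~$t$ and~$\Lambda_n\to\Lambda$ locally uniformly. Set
\[m(t,x)=\limsup_{j\to\infty}\,j\big(\Lambda(t+\tfrac1j,x)-\Lambda(t,x)\big).\]
This function belongs to~$\mathcal C$, inherits the lower bounds of the~$m_n$, and satisfies~$\Lambda=\int_0^tm$. Duhamel's formula involves~$m_n$ only through~$\Lambda_n$, and~$B_{\eps_n}[f_n(s)]+E_n(s)\rightharpoonup B_0[h(s)]$. We can therefore pass to the limit in it.
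\end{proof}

We will also need an elementary way of finding exposed points.

\begin{lemma}\label{lem-exposed}
Let~$S$ and~$S'$ be compact sets, with~$S'$ possibly empty and~$S\not\subset\conv S'$. There exist~$b\in S\setminus S'$ and an affine function~$\ell$ such that~$\ell(b)=0$ and~$\ell<0$ on~$(S\cup S')\setminus\{b\}$.
\end{lemma}
\begin{proof}
Choose a unit vector~$v$ with~$\max_Sv\cdot x>\sup_{S'}v\cdot x$, and let~$b$ be a point of~$S\cup S'$ farthest from~$p=-Lv$. If~$L$ is large, then~$b\notin S'$. The function~$\ell(x)=(b-p)\cdot(x-b)$ satisfies~$\ell(x)\leqslant-\frac12|x-b|^2$ on~$S\cup S'$.
\end{proof}

\subsection{Evolution of moments}

For a solution of~\eqref{P}, we denote by~$\xb$ and~$V$ the mean and the covariance matrix of~$g$, and we set
\[M_p=\int|x-\xb|^p\,g,\qquad\langle m\rangle=\int m\,g.\]
The next proposition applies once the variance has become small.

\begin{proposition}\label{prop-moments}
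Let~$\mu>0$ and~$0<\rho_-\leqslant\rho_+$. There exist an even integer~$k\geqslant4$ and constants~$\eta_0,\nu,\theta,C>0$, depending only on~$D,\mathcal C,\mu,\rho_\pm$, with the following property. Let~$f$ solve~\eqref{P} on~$[0,T)$, with~$m\geqslant\mu$, $\rho_-\leqslant\rho\leqslant\rho_+$, $\eps\leqslant\eta_0$, $M_2(0)\leqslant\eta_0$ and
\[\int(1+|x|)^k\,|E(t)|\leqslant\beta(t):=\eta_0\big(e^{-t/4}+\eps^3\big).\]
Then, on~$[0,T)$,
\begin{equation}\label{M2M3}
M_2\leqslant C\big(e^{-\nu t}+\eps^2\big),\qquad M_3\leqslant C\big(e^{-\nu t}+\eps^{2+\theta}\big).
\end{equation}
If~$\eps=0$ and~$T=\infty$, then~$\xb$ has a limit~$x_\infty$, and~$|\xb(t)-x_\infty|^2\leqslant Ce^{-\nu t}$.
\end{proposition}
\begin{proof}
The constants below do not depend on~$\eta_0\leqslant1$. The operator~$B_\eps$ preserves the mean and changes~$V$ into~$\frac12(V+\eps^2\Id)$. Therefore
\begin{align}
\rho'&=\rho\,(1-\langle m\rangle)+O(\beta),\label{dtrho}\\
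\xb'&=-\int(x-\xb)\big(m(t,x)-m(t,\xb)\big)\,g+O(\beta),\label{dtx}\\
V'&=\tfrac12(\eps^2\Id-V)-\int(m-\langle m\rangle)\,(x-\xb)\otimes(x-\xb)\,g+O(\beta).\label{dtV}
\end{align}
Fix an even~$k\geqslant4$ such that~$4(2/3)^k\leqslant\mu/4$, and let
\[\vartheta=\Big(\int|m(t,x)-m(t,\xb)|^2\,g\Big)^{1/2}.\]
Since~$\vartheta^2\leqslant\omega(r)^2+4M^2M_2/r^2$ for all~$r>0$, there is~$\eta_1>0$ such that~$M_2\leqslant\eta_1$ implies~$\vartheta\leqslant\min(\frac18,\frac\mu{4k})$. We argue as long as~$M_2\leqslant\eta_1$.

From~\eqref{dtx} we get~$|\xb'|\leqslant\vartheta M_2^{1/2}+C\beta$. In the trace of~\eqref{dtV} we use~$|\langle m\rangle-m(t,\xb)|\leqslant\vartheta$ and~$|m(t,x)-m(t,\xb)|\leqslant\frac18+C|x-\xb|^{k-2}$. This gives
\begin{equation}\label{dtM2}
M_2'\leqslant-\tfrac14M_2+C(M_k+\eps^2+\beta).
\end{equation}
For~$p,q\geqslant0$ we have~$(\frac{p+q}2)^k\leqslant(\frac23)^k(p^k+q^k)+(3pq)^{k/2}$, as one sees by comparing~$\min(p,q)$ with~$\frac13\max(p,q)$. We also have~$|w+z|^k\leqslant2|w|^k+C|z|^k$, and~$M_{k/2}\leqslant CM_2$ because~$D$ is bounded. Hence
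\[\int|x-\xb|^kB_\eps[g]\leqslant\tfrac\mu4M_k+C(M_2^2+\eps^k).\]
Let~$Y=\rho M_k=\int|x-\xb|^kf$. The motion of~$\xb$ contributes to~$Y'$ at most~$k|\xb'|\rho M_{k-1}\leqslant k\vartheta Y+C\beta$, and selection contributes at most~$-\mu Y$. Thus
\begin{equation}\label{dtY}
Y'\leqslant-\tfrac\mu2Y+C(M_2^2+\eps^k+\beta).
\end{equation}

Set~$W=M_2+LY$, with~$L$ so large that the term~$CM_k$ in~\eqref{dtM2} is at most~$L\mu Y/4$. After reducing~$\eta_1$ to absorb the quadratic term, we obtain
\[W'\leqslant-\nu W+C(\eps^2+\beta),\qquad\nu=\min(\tfrac18,\tfrac\mu4).\]
Since~$M_2\leqslant W\leqslant CM_2$, it follows that~$M_2\leqslant C\eta_0$. If~$\eta_0$ is small, $M_2$ therefore never reaches~$\eta_1$, and~$M_2\leqslant C(e^{-\nu t}+\eps^2)$ on~$[0,T)$.

Inequality~\eqref{dtY} now gives~$M_k\leqslant C(e^{-\nu t}+\eps^3)$. Let~$\theta=\frac1{k-2}$. If~$e^{-\nu t}\leqslant\eps^3$, then~$M_3\leqslant M_2^{1-\theta}M_k^\theta\leqslant C\eps^{2+\theta}$. Otherwise~$M_3\leqslant CM_2\leqslant Ce^{-2\nu t/3}$. This proves~\eqref{M2M3}, with a smaller~$\nu$. The last statement follows by integrating the bound on~$|\xb'|$.
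\end{proof}

\section{Long-time behaviour of the normalized distribution}\label{sec-long}

Throughout this section, $\eps=0$.

\subsection{The edge of the population}

We first show that an atom at an exposed point decays, unless it is the whole population.

\begin{lemma}\label{lem-atom}
Let~$f$ solve~\eqref{P} with~$E=0$. Let~$\ell$ be an affine function such that~$\ell(b)=0$ and~$\ell<0$ on~$\supp f(t)\setminus\{b\}$ for all~$t\geqslant0$. Suppose that~$m(t,b)\geqslant\mu>0$ and that~$\supp f(0)\neq\{b\}$. Then~$f(t,\{b\})\leqslant Ce^{-\mu t/2}$ for some~$C$.
\end{lemma}
\begin{proof}
Let~$A=f(t,\{b\})$ and~$a=A/\rho$. A newborn has trait~$b$ only if both its parents do, so
\begin{equation}\label{dtA}
A'=\big(a-m(t,b)\big)A.
\end{equation}
If~$A(0)=0$ there is nothing to prove, so we suppose~$A(0)>0$. Choose~$r>0$ with~$\omega(r)\leqslant\mu/2$, and let
\[N(t)=f\big(t,\{0<|x-b|<r\}\big).\]
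By Lemma~\ref{lem-support}, the support of~$f(1)$ contains a segment issued from~$b$, so~$N(1)>0$. If one parent is at~$b$ and the other is in the punctured ball, then the newborn is in the punctured ball. The parents can be taken in two orders, whence
\[N'\geqslant\big(2a-m(t,b)-\tfrac\mu2\big)N.\]
Comparing with~\eqref{dtA}, we get~$(\log(N/A))'\geqslant a-\frac\mu2$. On the other hand~$N/A\leqslant1/a$. Hence, for~$t\geqslant1$,
\[\frac{\d}{\d t}\exp\Big(\int_1^ta\Big)=a(t)\exp\Big(\int_1^ta\Big)\leqslant Ce^{\mu t/2}.\]
Integrating, we find~$\exp(\int_1^ta)\leqslant Ce^{\mu t/2}$, and~\eqref{dtA} gives the result.
\end{proof}

The second lemma says that a half-space which is almost empty is not recolonized. It is essential that the threshold~$\sigma$ does not depend on the slope of~$u$.

\begin{lemma}\label{lem-trap}
For each~$\mu>0$, there exist an integer~$k\geqslant2$ and~$\sigma>0$, depending only on~$\mu$, with the following property. Let~$f$ solve~\eqref{P} with~$\rho(t)\geqslant1$ for all~$t\geqslant0$. Let~$u$ be an affine function such that~$m(t,x)\geqslant\mu$ whenever~$u(x)>0$, and suppose that
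\begin{equation}\label{trap-cond}
\int u_+^k\,f(0)+\big(\max_Du_+^k\big)\int_0^\infty e^{\mu t/2}\|E(t)\|\,\d t\leqslant\sigma.
\end{equation}
Then~$f(t,\{u>1\})\leqslant2^k\sigma e^{-\mu t/2}$ for all~$t\geqslant0$.
\end{lemma}
\begin{proof}
For all~$p,q\in\R$ and~$r>0$,
\begin{equation}\label{pointwise}
\Big(\frac{p+q}2\Big)_+^k\leqslant2^{-k}\big(p_+^k+q_+^k\big)+\frac{kr}2\big(p_+^{k-1}+q_+^{k-1}\big)+r^{-k}p_+^kq_+^k.
\end{equation}
Indeed, suppose~$q\leqslant p$. If~$q\leqslant0$, the left-hand side is at most~$2^{-k}p_+^k$. If~$0<q\leqslant r$, it is at most~$2^{-k}p^k+\frac{kr}2p^{k-1}$, by the mean value theorem. If~$q>r$, it is at most~$p^k\leqslant r^{-k}p^kq^k$.

Choose~$k\geqslant2$ with~$2^{1-k}\leqslant\mu/4$, and set
\[s(t)=\tfrac12\big(1-e^{-\frac{\mu t}{2k}}\big),\qquad r(t)=s'(t),\qquad\Phi(t)=\int\big(u-s(t)\big)_+^k\,f(t).\]
We bound the reproduction term in~$\Phi'$ by~\eqref{pointwise}, with~$r=r(t)$ and with~$p,q$ the values of~$u-s(t)$ at the two parents. The middle term of~\eqref{pointwise} contributes~$kr\int(u-s)_+^{k-1}f$, which is exactly cancelled by the motion of the level~$s$. With~$U=\max_Du_+^k$, we are left with
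\[\Phi'\leqslant\Big(2^{1-k}-\mu+\frac{\Phi}{\rho\,r^k}\Big)\Phi+U\|E\|.\]
Since~$r(t)^k=r(0)^ke^{-\mu t/2}$ and~$\rho\geqslant1$, the function~$\Psi=e^{\mu t/2}\Phi$ satisfies
\[\Psi'\leqslant\Big(-\frac\mu4+\frac{\Psi}{r(0)^k}\Big)\Psi+Ue^{\mu t/2}\|E\|.\]
Let~$\sigma=\mu\,r(0)^k/8$. As long as~$\Psi\leqslant2\sigma$, the bracket is nonpositive and~\eqref{trap-cond} gives~$\Psi\leqslant\sigma$. By continuity, $\Psi\leqslant\sigma$ for all time. We conclude by noting that~$u-s(t)>\frac12$ on~$\{u>1\}$.
\end{proof}

For a global solution of~\eqref{P}, we call \emph{limit support}, and denote by~$S_\infty$, the closure of the union of the supports of all the limit points of~$g(t)$ as~$t\to\infty$. It is a nonempty compact subset of~$D$. The two lemmas combine into the following key result.

\begin{proposition}\label{prop-key}
Let~$f$ solve~\eqref{P} on~$[0,\infty)$, with~$\inf\rho>0$ and~$\|E(t)\|\leqslant Ce^{-t/2}$. Let~$b\in S_\infty$, and let~$\ell$ be an affine function such that~$\ell(b)=0$ and~$\ell<0$ on~$S_\infty\setminus\{b\}$. Suppose that, for some~$\mu,\delta_0>0$,
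\[m(t,x)\geqslant\mu\qquad\text{whenever }\ell(x)>-\delta_0.\]
If~$c>0$ and~$t_n\to\infty$ are such that~$\rho(t)\geqslant c\rho(t_n)$ for all~$t\geqslant t_n$, then~$g(t_n)\rightharpoonup\delta_b$.
\end{proposition}
\begin{proof}
We may assume~$\mu\leqslant\frac12$. Let~$k$ and~$\sigma$ be given by Lemma~\ref{lem-trap}. Suppose that a subsequence of~$g(t_n)$ has a limit other than~$\delta_b$, and set
\[f_n(t)=\frac{f(t_n+t)}{c\rho(t_n)}.\]
These solutions of~\eqref{P} have initial mass~$1/c$ and mass at least~$1$ at all times. Their sources satisfy~$\|E_n(t)\|\leqslant Ce^{-t_n/2}e^{-t/2}$. By Lemma~\ref{lem-compact}, a further subsequence converges to a solution~$h$ without source, whose selection rate at~$b$ is at least~$\mu$.

For each~$t$, the normalization of~$h(t)$ is a limit point of~$g$, so~$\supp h(t)\subset S_\infty$. Moreover~$\supp h(0)\neq\{b\}$. Lemma~\ref{lem-atom} thus provides a time~$T$ such that~$h(T,\{b\})<2^{-k}\sigma$. The sets~$S_\infty\cap\{\ell>-2\delta\}$ decrease to~$\{b\}$ as~$\delta\to0$, so we can fix~$\delta\in(0,\delta_0/2)$ such that
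\[h(T,\{\ell>-2\delta\})<2^{-k}\sigma.\]
Let~$u=2+\ell/\delta$. Since~$u\leqslant2$ on~$S_\infty$, we have~$\int u_+^k\,h(T)<\sigma$. Hence, for~$n$ large, the solution~$f_n(T+\cdot)$ satisfies~\eqref{trap-cond}.

We fix such an~$n$ and apply Lemma~\ref{lem-trap}. As~$f_n$ has mass at least~$1$, we obtain that~$g(t,\{\ell>-\delta\})\to0$ as~$t\to\infty$. No limit point of~$g$ can then charge the open set~$\{\ell>-\delta\}$, which is therefore disjoint from~$S_\infty$. This is absurd, because it contains~$b$.
\end{proof}

\subsection{Global convergence to a Dirac mass}

\begin{proof}[Proof of Theorem~\ref{thm-global}]
Multiplying~$f$ by~$e^{m_*t}$, we may assume that~$m_*=0$. By Lemma~\ref{lem-support} and a shift in time, we may also assume that~$\supp\fin=K$.

\medskip
\emph{Step 1: reduction to a compact set.} Let~$D$ be the intersection of~$K$ with a closed ball containing~$\{x\in K:m(x)\leqslant3\}$. A newborn outside~$D$ has a parent outside~$D$, so~$B_0[f](K\setminus D)\leqslant2f(K\setminus D)$. Since~$m\geqslant3$ on~$K\setminus D$, formula~\eqref{duhamel} and Gr\"onwall's lemma give
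\[f(t,K\setminus D)\leqslant\rho(0)e^{-t}.\]
Let~$\ft$ be the restriction of~$f$ to~$D$, let~$\rt$ be its mass, and let~$\gt=\ft/\rt$. Then~$\ft$ solves~\eqref{P} with~$E=(B_0[f]-B_0[\ft])|_D$. This source is continuous in time, and~$\|E(t)\|\leqslant3\rho(0)e^{-t}$ by~\eqref{lip}.

For every~$\eta\in(0,3)$ we have~$\rt(t)\geqslant e^{-\eta t}\fin(\{m<\eta\})$, and~$\fin(\{m<\eta\})>0$. Consequently
\[\lambda:=\liminf_{t\to\infty}\tfrac1t\log\rt(t)\in[0,1],\qquad\rt/\rho\to1,\qquad\|g-\gt\|\leqslant Ce^{-t/2}.\]
In particular~$g$ is tight, and it is enough to study~$\gt$. The mass~$\rt$ is~$C^1$, with
\begin{equation}\label{logrho}
\rt\,'/\rt=1-\int m\,\gt+O(e^{-t/2}).
\end{equation}

\emph{Step 2: choice of an exposed point.} Let~$S_\infty$ be the limit support of~$\ft$. If~$\lambda=0$ and~$S_\infty\subset\conv Z$, then~$\limsup\int m\,\gt\leqslant H$. By~\eqref{logrho} we get~$0=\lambda\geqslant1-H$, and statement~(ii) holds.

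We now exclude this case and prove~(i). Let~$Z'=Z$ if~$\lambda=0$, and~$Z'=\emptyset$ if~$\lambda>0$. Then~$S_\infty\not\subset\conv Z'$, and~$m+\lambda>0$ on~$D\setminus Z'$. Lemma~\ref{lem-exposed} gives~$b\in S_\infty$ and an affine function~$\ell$ such that~$\ell(b)=0$, and~$\ell<0$ on~$S_\infty\setminus\{b\}$ and on~$Z'$. For~$\delta_0$ small, the compact set~$D\cap\{\ell\geqslant-\delta_0\}$ does not meet~$Z'$. Thus, for some~$\mu\in(0,\frac12]$,
\[m+\lambda\geqslant2\mu\qquad\text{on }D\cap\{\ell\geqslant-\delta_0\}.\]

\emph{Step 3: convergence.} Let~$\eta\in(0,\mu]$. The measure~$e^{(\eta-\lambda)t}\ft$ solves~\eqref{P} with selection rate~$m+\lambda-\eta$ and with a source of norm~$O(e^{-t/2})$. Its mass~$P(t)=e^{(\eta-\lambda)t}\rt(t)$ tends to infinity. It therefore satisfies the assumptions of Proposition~\ref{prop-key}.

For~$s\geqslant0$, let~$\tau(s)$ be a point at which~$P$ attains its minimum over~$[s,\infty)$. We have~$P(t)\geqslant P(\tau(s))$ for all~$t\geqslant\tau(s)$, so Proposition~\ref{prop-key} gives
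\begin{equation}\label{along}
\gt(\tau(s))\rightharpoonup\delta_b\qquad\text{as }s\to\infty.
\end{equation}
Together with~\eqref{logrho}, this yields
\begin{equation}\label{slope}
\frac{P'(\tau(s))}{P(\tau(s))}\longrightarrow1+\eta-\lambda-m(b).
\end{equation}
Now~$P'(\tau(s))\geqslant0$, so~$\lambda+m(b)\leqslant1+\eta$. The point~$b$ does not depend on~$\eta$, which is arbitrarily small. Hence~$\lambda+m(b)\leqslant1$.

We now keep~$\eta$ fixed. The limit in~\eqref{slope} is at least~$\eta$, so~$P'(\tau(s))>0$ for all large~$s$. The derivative would vanish at an interior minimum, so this forces~$\tau(s)=s$. Then~\eqref{along} reads~$\gt(s)\rightharpoonup\delta_b$. We set~$x_\infty=b$, which satisfies~$m(x_\infty)\leqslant1$. The growth rate of~$\rho$ follows from~\eqref{logrho}.

\medskip
\emph{Step 4: rate.} Suppose that~$m(x_\infty)<1$. The measure~$\gt$ has mass~$1$ and solves~\eqref{P} with selection rate~$m+\rt\,'/\rt$ and source~$E/\rt$, whose norm is~$O(e^{-t/2})$. For large~$t$ this selection rate is at least~$\frac12(1-m(x_\infty))>0$, and the variance of~$\gt$ tends to zero. Proposition~\ref{prop-moments}, applied from a large enough time, gives the exponential decay.
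\end{proof}

\subsection{Stationary states that are not Dirac masses}

To construct these states, we constrain the mean by adding immigration at optimal traits and a uniform extra mortality. A stationary version of Lemma~\ref{lem-atom} then shows that both additions vanish.

\begin{proof}[Proof of Theorem~\ref{thm-stationary}]
We assume again that~$m_*=0$, and begin with~(ii). The solution~$e^{\lambda t}g$ falls under case~(ii) of Theorem~\ref{thm-global}, so~$K=\conv Z$ and~$\lambda=0$. Integrating~$B_0[g]=mg$ gives~$\int m\,g=1$. By Lemma~\ref{lem-support} the support of~$g$ contains~$Z$, where~$m$ vanishes. Since~$m$ is continuous, it follows that~$H>1$.

\medskip
We turn to~(i). By Carath\'eodory's theorem, $y$ lies in the relative interior of a simplex~$\Delta$ with vertices~$z_0,\dots,z_n\in Z$. Let~$\ell_0,\dots,\ell_n$ be the barycentric coordinates, and let~$y_i=\ell_i(y)>0$. The set~$\mathcal X$ of probability measures on~$\Delta$ with mean~$y$ is convex and weakly compact. Fix~$\tau>0$ with~$\tau\max_\Delta m\leqslant1$. For~$g\in\mathcal X$, set
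\begin{gather*}
G=(1-\tau m)g+\tau B_0[g],\qquad G_i=\int\ell_i\,G\geqslant\tau y_i,\qquad\kappa=\min\Big(1,\min_i\frac{y_i}{G_i}\Big),\\
\mathcal T(g)=\kappa G+\sum_i(y_i-\kappa G_i)\,\delta_{z_i}.
\end{gather*}
The measure~$\mathcal T(g)$ is nonnegative and~$\int\ell_i\,\mathcal T(g)=y_i$ for each~$i$. So~$\mathcal T$ maps~$\mathcal X$ into itself, and it is weakly continuous. By the Schauder--Tychonoff theorem it has a fixed point~$g$, which satisfies
\begin{equation}\label{fixed}
(\lambda+m)g=B_0[g]+\sum_i\alpha_i\delta_{z_i},\qquad\lambda=\frac{1-\kappa}{\kappa\tau}\geqslant0,\quad\alpha_i=\frac{y_i-\kappa G_i}{\kappa\tau}\geqslant0.
\end{equation}

If~$\lambda=0$, evaluating~\eqref{fixed} on~$\{z_i\}$ gives~$\alpha_i=0$, because~$m(z_i)=0$. Then~$B_0[g]=mg$, and~$g\neq\delta_y$ since~$m(y)\neq1$. This is the required state. It remains to exclude~$\lambda>0$.

Suppose that~$\lambda>0$. Then~$\kappa<1$, so at least one~$\alpha_i$ vanishes. The set~$S'=\{z_i:\alpha_i>0\}$ is thus contained in a proper face of~$\Delta$. As~$g$ has mean~$y$, its support~$S$ is not contained in~$\conv S'$. Let~$b\in S\setminus S'$ and~$\ell$ be given by Lemma~\ref{lem-exposed}, and let~$Q(\delta)=g(\{\ell>-\delta\})$, which is positive for~$\delta>0$.

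If a newborn lies in~$\{\ell>-\delta\}$, then one parent lies in this set and the other in~$\{\ell>-2\delta\}$. For small~$\delta$, the set~$\{\ell>-\delta\}$ does not meet~$S'$, so~\eqref{fixed} gives
\[\lambda Q(\delta)\leqslant2Q(\delta)Q(2\delta).\]
Letting~$\delta\to0$, we find that~$a=g(\{b\})\geqslant\lambda/2>0$. Evaluating~\eqref{fixed} on~$\{b\}$ then gives~$a=\lambda+m(b)$.

Next, let~$N=g(\{0<|x-b|<r\})$, where~$r$ is so small that~$\lambda+m\leqslant\frac32a$ on this ball. As in Lemma~\ref{lem-atom}, equation~\eqref{fixed} gives~$\frac32aN\geqslant2aN$. So~$N=0$, and~$b$ is isolated in~$S$. But~\eqref{fixed} also shows that~$\supp B_0[g]\subset S$. The closed set~$S$ is therefore stable under midpoints, hence convex. We conclude that~$g=\delta_b$, so that~$b=y$ and~$\lambda+m(y)=1$. This contradicts~$m(y)>1$.
\end{proof}

\section{Convergence in the regime of small variance}\label{sec-small}

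\subsection{Absence of evolutionary branching}

\begin{proof}[Proof of Theorem~\ref{thm-nobranching}]
Let~$D$ be the closed ball of radius~$R+1$ centered at the origin. Let~$k$ and~$\eta_0$ be given by Proposition~\ref{prop-moments} for the mass bounds~$\rho_-/2$ and~$\rho_+$. We assume~$\eps\leqslant1$.

\medskip
\emph{Step 1: reduction to~$D$.} Let~$\varphi(x)=\min(1,(|x|-R)_+)^8$ and~$\Phi=\int\varphi f$. We have
\[\varphi\big(\tfrac{x+y}2\big)\leqslant\varphi(x)+\varphi(y),\qquad\varphi(x+z)\leqslant\tfrac54\varphi(x)+C|z|^8,\]
so that~$\int\varphi\,B_\eps[f]\leqslant\frac52\Phi+C\eps^8$. Since~$m\geqslant3$ where~$\varphi>0$, formula~\eqref{duhamel} and Gr\"onwall's lemma give
\begin{equation}\label{tail}
\Phi(t)\leqslant\Phi(0)e^{-t/2}+C\eps^8.
\end{equation}
The masses of~$f$ and of~$B_\eps[f]$ outside~$D$ are thus~$O(e^{-t/2}+\eps^8)$.

The restriction~$\ft$ of~$f$ to~$D$ solves~\eqref{P} with~$E=B_\eps[f]|_D-B_\eps[\ft]$. By~\eqref{lip}, we have~$\|E\|\leqslant C(e^{-t/2}+\eps^8)$. Outside~$D$, we have~$|E|=B_\eps[\ft]$, and the moments of this measure are bounded. The Cauchy--Schwarz inequality therefore gives
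\[\int(1+|x|)^k|E(t)|\leqslant C\big(e^{-t/4}+\eps^4\big).\]
We can then fix~$t_1$ and~$\eps_0\leqslant\eta_0$ such that, for~$\eps\leqslant\eps_0$ and~$t\geqslant t_1$, the mass of~$\ft$ is at least~$\rho_-/2$ and the last integral is at most~$\eta_0(e^{-(t-t_1)/4}+\eps^3)$. From now on, the moments are those of~$\ft$.

\medskip
\emph{Step 2: the variance becomes small in bounded time.} We claim that, after reducing~$\eps_0$, there exists~$L\geqslant t_1$ such that every solution as in the theorem, with~$T>2L$, satisfies~$M_2(t_2)\leqslant\eta_0$ for some~$t_2\in[L,2L]$.

If not, there is a sequence of solutions~$f_n$, with~$\eps_n\to0$ and rates~$m_n$ satisfying Assumption~\ref{as-variable}, such that~$M_2>\eta_0$ on~$[n,2n]$. By Step~1 and Lemma~\ref{lem-compact}, a subsequence of~$\ft_n(n+\cdot)$ converges to a global solution~$h$ of~\eqref{P} with~$\eps=0$, $E=0$ and~$m\geqslant\mu$. The mass of~$h$ lies in~$[\rho_-,\rho_+]$, and its variance is at least~$\eta_0$ at all times.

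We apply Lemma~\ref{lem-exposed} to the limit support of~$h$, with~$S'=\emptyset$, and then Proposition~\ref{prop-key} with~$c=\rho_-/\rho_+$ and~$t_n=n$. We obtain that the normalization of~$h(n)$ converges to a Dirac mass, a contradiction.

\medskip
\emph{Step 3: conclusion.} Proposition~\ref{prop-moments} applies from time~$t_2$. Since~$t_2\leqslant2L$, the bounds~\eqref{M2M3} hold on~$[t_1,T)$ with a larger constant~$C$. Together with~\eqref{tail}, they give the result for~$t\geqslant t_1$, with~$y=\xb(t)$. The result is trivial for~$t\leqslant t_1$. When~$\eps=0$ and~$T=\infty$, we use the last statement of Proposition~\ref{prop-moments}.
\end{proof}

\subsection{The equation for the mean trait}

\begin{proof}[Proof of Theorem~\ref{thm-canonical}]
All the masses are bounded by~$\rho_+=\max(\rho(0),1/\inf I)$. The rate~\eqref{competition} therefore satisfies Assumption~\ref{as-variable} with constants independent of~$\eps$, and it is bounded in~$C^2(D)$ uniformly in~$t$ and~$\eps$. We keep the notation of the previous proof, and denote by~$\rt$ the mass of~$\ft$.

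\medskip
\emph{Step 1: the initial layer.} By Theorem~\ref{thm-nobranching}, the normalization of~$f_0(t)$ converges to some~$\delta_{x_\infty}$. Equation~\eqref{dtrho} becomes
\[\rt\,'=\rt\,I(x_\infty,x_\infty)\big(\rb(x_\infty)-\rt+o(1)\big).\]
Since~$\rt$ stays away from zero for large~$t$, it follows that~$\rb(x_\infty)>0$ and~$\rt\to\rb(x_\infty)$. This is the first statement. Note that~$|x_\infty|<R$.

Estimate~\eqref{tail} holds for every larger radius~$R$, with the same constant~$C$. So~$f_\eps(t)$ is tight as~$\eps\to0$, uniformly in time. Moreover~$t\mapsto\int\psi f_\eps(t)$ is Lipschitz uniformly in~$\eps$, for each continuous~$\psi$ with compact support. We can thus extract limits and pass to the limit in~\eqref{duhamel}. By uniqueness, $f_\eps(t)\rightharpoonup f_0(t)$ locally uniformly in~$t$.

Fix~$\tau_1\in(0,\tau_*)$. Choose~$\rho_->0$ such that the mass of~$f_0$ on~$\R_+$, and~$\rb(X)$ on~$[0,\tau_1]$, are both at least~$3\rho_-$. A diagonal argument gives times~$t_\eps\to\infty$, with~$\eps^2t_\eps\to0$, such that the mass of~$f_\eps$ is at least~$2\rho_-$ on~$[0,t_\eps]$ and
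\begin{equation}\label{matching}
f_\eps(t_\eps)\rightharpoonup\rb(x_\infty)\,\delta_{x_\infty}.
\end{equation}

\emph{Step 2: the slow evolution.} Let~$T_\eps>t_\eps$ be the minimum of~$\tau_1/\eps^2$ and of the first time at which the mass of~$f_\eps$ equals~$\rho_-$. On~$[t_1,T_\eps)$, the estimates of the previous proof hold with constants independent of~$\eps$. Below we reduce~$\nu$ when necessary, and we recall that~$\theta\leqslant\frac12$.

Since~$m$ is Lipschitz in~$x$, the integral in~\eqref{dtV} is~$O(M_3)$. By~\eqref{M2M3} we deduce that
\[V=\eps^2\Id+O\big(e^{-\nu t}+\eps^{2+\theta}\big).\]
A Taylor expansion shows that the integral in~\eqref{dtx} equals~$V\nabla_xm(t,\xb)+O(M_3)$. By~\eqref{M2M3} and~\eqref{tail}, in~$\langle m\rangle$ and in~$\nabla_xm(t,\xb)$ we may replace~$f_\eps$ by~$\rt\,\delta_{\xb}$, up to an error~$O(e^{-\nu t}+\eps)$. We obtain
\begin{align}
\xb'&=-\eps^2\big(\nabla m_0(\xb)+\rt\,\nabla_xI(\xb,\xb)\big)+O\big(e^{-\nu t}+\eps^{2+\theta}\big),\label{slow}\\
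\rt\,'&=\rt\,I(\xb,\xb)\big(\rb(\xb)-\rt\big)+O\big(e^{-\nu t}+\eps\big).\notag
\end{align}
The difference~$w=\rt-\rb(\xb)$ therefore satisfies
\[w'=-\rt\,I(\xb,\xb)\,w+O(e^{-\nu t}+\eps),\qquad\text{with }\rt\,I(\xb,\xb)\geqslant\tfrac12\rho_-\inf I.\]
By~\eqref{matching}, $w(t_\eps)\to0$ and~$\xb(t_\eps)\to x_\infty$. Hence~$w\to0$ uniformly on~$[t_\eps,T_\eps)$.

The curve~$X$ stays in~$\{m_0<1\}\subset D$, and the vector field in~\eqref{canonical} is Lipschitz on~$D$. The integral over~$[t_\eps,T_\eps)$ of the error term in~\eqref{slow} is~$O(e^{-\nu t_\eps}+\tau_1\eps^\theta)$, which tends to zero. Gr\"onwall's lemma in the variable~$\tau=\eps^2t$ then gives
\[\sup_{t\in[t_\eps,T_\eps)}\Big(|\xb(t)-X(\eps^2t)|+|\rt(t)-\rb(X(\eps^2t))|\Big)\longrightarrow0.\]
For small~$\eps$, the mass of~$f_\eps$ thus remains at least~$2\rho_-$ up to time~$T_\eps$, which forces~$T_\eps=\tau_1/\eps^2$. The variance and the mass outside~$D$ tend to zero uniformly on~$[t_\eps,T_\eps)$. Since~$\eps^2t_\eps\to0$ and~$\tau_1<\tau_*$ is arbitrary, the theorem follows.
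\end{proof}

\end{document}
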